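\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Exact higher-order corrections to the short-pulse equation and the persistence of its solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using two B\"acklund transformations, we sum all higher-order corrections to the short-pulse equation for a medium with refractive index $1/(1-\alpha u^2)$. Every bounded smooth solution of the short-pulse equation with bounded slope gives an exact global solution of the full nonlinear wave equation. For the pure Kerr medium, the known first correction reduces to a single local quintic term. We prove that no nonsingular one-soliton solution persists as a localized breather in the Kerr medium. More generally, in an analytic medium whose nonlinearity is cubic up to fifth-order terms, such a soliton persists if and only if the refractive index has the special form above.
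\end{abstract}

\section{Introduction}

Light pulses in a nonlinear dispersive medium obey Maxwell's equations. These can rarely be solved, so the theory of pulse propagation rests on reduced models. For broad pulses the standard model is the nonlinear Schr\"odinger equation \cite{Agrawal}. For pulses of only a few cycles, Sch\"afer and Wayne \cite{SW} derived the short-pulse equation (SPE) as the leading term of an expansion in the pulse width $\epsilon$; see also \cite{CJSW}. Sakovich and Sakovich transformed the SPE into the sine-Gordon equation \cite{SS05} and found its one-soliton solutions \cite{SS06}, and Matsuno constructed the multi-solitons \cite{Matsuno}. Pelinovsky and Schneider \cite{PS} justified the leading-order approximation for small solutions of a closely related wave equation on finite intervals of the slow variable.

Over long distances the neglected terms become visible. Kurt, Chung and Sch\"afer \cite{KCS} formally derived a higher-order short-pulse equation (HSPE) for the Kerr medium. Its correction of order $\epsilon^2$ has four terms, three of them nonlocal. They added the linear term of order $\epsilon^4$, confirmed the gain in accuracy numerically, and left the precise effect of the corrections on the solitons for later work. Recently, Kurt \cite{Kurt} compared the sizes of the four terms and explained why the linear one dominates. These works do not control the complete series of corrections, and they do not decide whether the solitons survive it.

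The present paper addresses both questions. Let $D(u)=u+\chi_3u^3+\chi_5u^5+\cdots$ be the instantaneous response of the medium to the field $u$. One medium turns out to be distinguished:
\begin{equation}\label{special}
\sqrt{D'(u)}=\frac{1}{1-\frac32\chi_3u^2},\qquad\text{so that}\qquad \chi_5=\frac{27}{20}\chi_3^2 .
\end{equation}
For this medium we sum the series. The sum is an exact solution of the wave equation on the whole plane, under an explicit bound on $\epsilon$ (Theorem \ref{thm1}). For any odd $D$, including the Kerr medium, the first correction reduces to one quintic term proportional to $\chi_5-\frac{27}{20}\chi_3^2$ (Proposition \ref{prop}). Finally, every nonsingular one-soliton persists in the medium \eqref{special}, and none persists in any other analytic medium with $D=u+\chi_3u^3+O(u^5)$ (Theorem \ref{thm2}).

Several ingredients are known. After a change of variables, the wave equation for \eqref{special} is row 6a of Table 1 in the classification of integrable Weingarten surfaces by Baran and Marvan \cite{BM}. They give a zero-curvature representation and note the classical link with surfaces of constant curvature. We therefore claim neither its integrability nor its local relation to the sine-Gordon equation as new. The removal of corrections by near-identity transformations follows Kodama \cite{Kodama}; see \cite{GPR} for an application to lattices. The evolution of scattering data under a perturbation is a standard tool \cite{KN}. Rigidity of sine-Gordon breathers under semilinear perturbations was studied in \cite{BMW,Denzler93}, and the idea of testing a single breather against high harmonics is taken from Denzler \cite{Denzler97}. Those results do not cover the present perturbation, which is quasilinear and raises the order of the equation in the evolution variable.

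In Section \ref{sec:derivation} we derive the exact corrections and compare them with the HSPE. Section \ref{sec:solitons} contains the analysis of the solitons.

\section{Derivation of the exact corrections}\label{sec:derivation}

We study the wave equation
\begin{equation}\label{wave}
u_{xx}=\chi_0u+D(u)_{tt},\qquad D(u)=u+\chi_3u^3+O(u^5),
\end{equation}
where $\chi_0,\chi_3>0$ and $D$ is real analytic near zero. The Kerr medium of \cite{KCS} is $D=u+\chi_3u^3$. As in the derivation of the HSPE, the susceptibilities are numbers. We do not include the low-frequency cut-off used in the simulations of \cite{KCS}.

After rescaling $x$, $t$ and $u$ we may take $\chi_0=1$ and $\chi_3=2/3$. The medium \eqref{special} is then
\[
D_*'(u)=(1-u^2)^{-2},\qquad D_*(u)=u+\tfrac23u^3+\tfrac35u^5+\cdots .
\]
In the variables
\begin{equation}\label{scaling}
u=\epsilon U,\qquad X=\frac{x-t}{2\epsilon},\qquad T=\frac{\epsilon(x+t)}{2},
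\end{equation}
equation \eqref{wave} reads
\begin{equation}\label{scaled}
U_{XT}=U+(\partial_X-\epsilon^2\partial_T)^2\,\frac{D(\epsilon U)-\epsilon U}{4\epsilon^3}.
\end{equation}
At $\epsilon=0$ this is the SPE,
\begin{equation}\label{spe}
U_{XT}=U+\tfrac16(U^3)_{XX}.
\end{equation}
The HSPE is obtained by writing \eqref{scaled} in the sheared coordinates $\phi=-2X$, $\varkappa=T+\epsilon^2X$ and using the SPE to eliminate $\varkappa$-derivatives from the term of order $\epsilon^2$. The linear part of \eqref{scaled} does not depend on $\epsilon$. Hence all linear corrections in \cite{KCS} come from this shear.

\subsection{From the SPE to the wave equation}

Let $U$ be a smooth solution of \eqref{spe} on $\R^2$ for which $M=\sup|U|$ and $N=\sup|U_X|$ are finite, and let $\epsilon>0$ satisfy
\begin{equation}\label{cond}
\epsilon M\sqrt{1+N^2}<1 .
\end{equation}

We first recall the transformation of \cite{SS05}. Put $z=\arctan U_X$ and $\partial_\tau=\partial_T-\frac12U^2\partial_X$. The SPE says that $\partial_\tau U_X=U(1+U_X^2)$, that is, $z_\tau=U$. It follows that
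\[
dY=\sec z\,\bigl(dX+\tfrac12U^2\,dT\bigr)
\]
is closed. Since $Y_X\ge1$, the functions $Y$ and $\tau=T$ are global coordinates. In these coordinates
\[
z_\tau=U,\qquad U_Y=\sin z .
\]

Next we consider the two B\"acklund systems \cite{RS}
\begin{equation}\label{BT}
\partial_YZ_\pm=\pm\epsilon\sin(Z_\pm+z),\qquad
\epsilon\,\partial_\tau(Z_\pm+z)=\pm\sin Z_\pm .
\end{equation}
They are compatible because $z_{Y\tau}=\sin z$. Their solutions are smooth and global because the right-hand sides are globally Lipschitz in $Z_\pm$.

We need the solutions that stay small. Let $\vartheta=\arcsin(\epsilon M)$. For fixed $Y$, the second equation is
\[
\epsilon Z_\tau=\pm\sin Z-\epsilon U .
\]
If $\vartheta\le\vartheta'<\pi/2$, the interval $[-\vartheta',\vartheta']$ is invariant backward in $\tau$ for the upper sign and forward in $\tau$ for the lower sign. In that direction, distances in the interval contract at the rate $\epsilon^{-1}\cos\vartheta'$ or faster. Hence exactly one solution stays in the interval for all $\tau$. It does not depend on $\vartheta'$, so it satisfies $|Z|\le\vartheta$.

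Let $Z_\pm$ be the solution of \eqref{BT} that agrees with this one on $Y=0$. Since $|\partial_YZ_\pm|\le\epsilon$, it is bounded by some $\vartheta'<\pi/2$ on the strip $|Y|\le(\pi/2-\vartheta)/(2\epsilon)$. By uniqueness it is bounded there by $\vartheta$. Repeating this step gives $|Z_\pm|\le\vartheta$ on the whole plane.

Now define
\begin{equation}\label{angles}
\gamma=\tfrac12(Z_+-Z_-),\qquad a=\tfrac12(Z_++Z_-),\qquad b=a+z .
\end{equation}
Then $|\gamma|,|a|\le\vartheta$, and $|b|\le\vartheta+\arctan N<\pi/2$ by \eqref{cond}. Adding and subtracting the equations \eqref{BT}, we find
\begin{equation}\label{abg}
\begin{aligned}
\gamma_Y&=\epsilon\sin b\cos\gamma,&\qquad \epsilon\gamma_\tau&=\sin a\cos\gamma,\\
a_Y&=\epsilon\cos b\sin\gamma,& \epsilon b_\tau&=\cos a\sin\gamma .
\end{aligned}
\end{equation}
We introduce the field and the physical coordinates by
\begin{equation}\label{map}
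\begin{aligned}
u&=\sin\gamma,\\
dx&=\cos\gamma\,\bigl(\epsilon^{-1}\cos a\,d\tau+\epsilon\cos b\,dY\bigr),\\
dt&=\sec\gamma\,\bigl(\epsilon^{-1}\cos a\,d\tau-\epsilon\cos b\,dY\bigr).
\end{aligned}
\end{equation}
Both forms are closed. Indeed, by \eqref{abg}, the two mixed derivatives of $x$ equal $-\sin\gamma\cos\gamma\sin(a+b)$, and those of $t$ equal $\tan\gamma\sin(b-a)$. The Jacobian matrix is bounded, and its determinant has modulus $2\cos a\cos b$, which is bounded away from zero. By Hadamard's global inverse function theorem, $(Y,\tau)\mapsto(x,t)$ is a diffeomorphism of $\R^2$.

Let $\partial_\pm=\partial_x\pm\sec^2\gamma\,\partial_t$. From \eqref{map},
\[
\partial_\tau=\epsilon^{-1}\cos a\cos\gamma\,\partial_+,\qquad
\partial_Y=\epsilon\cos b\cos\gamma\,\partial_- .
\]
Thus \eqref{abg} gives $\partial_+\gamma=\tan a$ and $\partial_-a=\tan\gamma$, and therefore
\[
\partial_-\partial_+\gamma=\tan\gamma\,\bigl(1+(\partial_+\gamma)^2\bigr).
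\]
On the other hand, for $u=\sin\gamma$ we have $D_*(u)_t=\sec^3\gamma\,\gamma_t$, and so
\begin{align*}
\frac{u_{xx}-u-D_*(u)_{tt}}{\cos\gamma}
&=\gamma_{xx}-\sec^4\gamma\,\gamma_{tt}-\tan\gamma\,\bigl(1+\gamma_x^2+3\sec^4\gamma\,\gamma_t^2\bigr)\\
&=\partial_-\partial_+\gamma-\tan\gamma\,\bigl(1+(\partial_+\gamma)^2\bigr)=0 .
\end{align*}
Hence $u$ solves the wave equation exactly.

To recover the individual corrections, suppose that every $\tau$-derivative of $U$ is bounded. The equation $\sin Z=\epsilon(U+Z_\tau)$ has a unique formal solution $\sum_{l\ge1}\epsilon^lz_l$. Its coefficients are polynomials in $U$ and its $\tau$-derivatives:
\[
z_1=U,\quad z_2=U_\tau,\quad z_3=U_{\tau\tau}+\tfrac16U^3,\quad z_4=U_{\tau\tau\tau}+U^2U_\tau,\quad\dots
\]
The difference $v=Z_\pm-\sum_{l\le J}(\pm\epsilon)^lz_l$ is bounded. For small $\epsilon$ it satisfies
\[
\epsilon v_\tau=\pm c\,v+O(\epsilon^{J+1})
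\]
with a function $c\ge1/2$. Variation of constants from $\tau=\pm\infty$ gives $v=O(\epsilon^{J+1})$ uniformly. We have proved the following result.

\begin{theorem}\label{thm1}
Let $U$ be a smooth solution of the SPE on $\R^2$ with $|U|\le M$ and $|U_X|\le N$, and let \eqref{cond} hold. Then \eqref{BT}, \eqref{angles} and \eqref{map} define a smooth single-valued solution of
\[
u_{xx}=u+D_*(u)_{tt}
\]
on $\R^2$, with $|u|\le\epsilon M$. If every $\tau$-derivative of $U$ is bounded, then $u$ and the forms $\epsilon\,dx$, $\epsilon\,dt$ have asymptotic expansions in $\epsilon$ to all orders, uniformly in $(Y,\tau)\in\R^2$. In particular,
\[
u=\epsilon U+\epsilon^3U_{\tau\tau}+\epsilon^5\bigl(U_{\tau\tau\tau\tau}+U^2U_{\tau\tau}+\tfrac52UU_\tau^2\bigr)+O(\epsilon^7).
\]
\end{theorem}

No decay of $U$ is needed, and the propagation distance is not restricted. The theorem applies, for example, to the multi-solitons of \cite{Matsuno} whenever their slope is bounded.

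\subsection{The first correction in a Kerr medium}

For odd $D$, equation \eqref{scaled} has the expansion
\begin{equation}\label{first}
U_{XT}=U+\tfrac16(U^3)_{XX}+\epsilon^2\Bigl[\tfrac14\chi_5(U^5)_{XX}-\tfrac13(U^3)_{XT}\Bigr]+O(\epsilon^4).
\end{equation}
Let $U$ be a smooth solution of the SPE, and let
\[
\mathcal LV=V_{XT}-V-\tfrac12(U^2V)_{XX}
\]
be the linearized operator. The function $\Psi=U_\tau$ satisfies $\Psi_X=U$. Consequently there is a function $\Pi$ with $\Pi_X=U^2$ and $\Pi_T=\Psi^2+\frac14U^4$. The first correction in Theorem \ref{thm1}, together with that of the coordinates, suggests the following identity.

\begin{proposition}\label{prop}
The function $G=U_{\tau\tau}+(U\Psi-\Pi)U_X$ satisfies
\[
\mathcal LG=\tfrac3{20}(U^5)_{XX}-\tfrac13(U^3)_{XT}.
\]
\end{proposition}

\begin{proof}
Write $G=\Psi_T-\frac12U^3+hU_X$ with $h=U\Psi-\Pi$. Then $h_X=U_X\Psi$ and $h_\tau=U\Psi_T-\frac14U^4$. Using the SPE, we compute
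\begin{align*}
\mathcal L\Psi_T&=-(UU_X\Psi_T)_X,\\
\mathcal L(U^3)&=(U^3)_{XT}-U^3-\tfrac12(U^5)_{XX},\\
\mathcal L(hU_X)&=(h_\tau U_X)_X+h_XU=(UU_X\Psi_T)_X-\tfrac1{20}(U^5)_{XX}+UU_X\Psi .
\end{align*}
Moreover, $(U^3)_{XT}=6UU_X\Psi+3U^3+\frac3{10}(U^5)_{XX}$. We add the three contributions and use this relation to eliminate $UU_X\Psi+\frac12U^3$. The claim follows.
\end{proof}

Thus $U+\epsilon^2(G+V)$ solves \eqref{first} modulo $\epsilon^4$ if and only if $U+\epsilon^2V$ solves, modulo $\epsilon^4$, the local equation
\begin{equation}\label{normal}
U_{XT}=U+\tfrac16(U^3)_{XX}+\tfrac14\epsilon^2\bigl(\chi_5-\tfrac35\bigr)(U^5)_{XX}.
\end{equation}
This is an equivalence of expansions, in the same sense as the derivation of the HSPE. For the Kerr medium it replaces the four correction terms of \cite{KCS} by the single term $-\frac3{20}\epsilon^2(U^5)_{XX}$. The next section shows that the remaining term has a real effect.

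\section{Analysis of the solitons}\label{sec:solitons}

For $0<m<\sin(\pi/8)$ put $n=\sqrt{1-m^2}$, $\mu=m/n$, and
\[
\varphi=m(Y+\tau),\quad \psi=n(Y-\tau),\quad f_\pm=\cosh\varphi\pm i\mu\sin\psi,\quad \Delta=f_+f_- .
\]
The nonsingular soliton of \cite{SS06} corresponds to $e^{iz/2}=f_-/f_+$. It is given by $T=\tau$ and
\begin{equation}\label{soliton}
U_m=4m\,\frac{\cos\psi\cosh\varphi+\mu\sin\psi\sinh\varphi}{\Delta},\qquad
X=Y+2m\,\frac{\mu\sin2\psi-\sinh2\varphi}{\Delta}.
\end{equation}
It is a moving breather: it decays exponentially in $X$ and has the period $P=(-\pi/n,\pi/n)$ in the $(X,T)$-plane.

Fix an integer $\ell\ge1$ and a number $T_0>\ell\pi/n$. Consider $C^2$ solutions $U^\epsilon$ of \eqref{scaled} on $\R\times[0,T_0]$, along a sequence $\epsilon\to0$. We say that they \emph{approach} $U_m$ if they converge to $U_m$ in $C^2$ on compact sets, their second derivatives are uniformly bounded, and
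\begin{equation}\label{decay}
|U^\epsilon|+|U^\epsilon_X|+|U^\epsilon_T|\le C(1+|X|)^{-\alpha}
\end{equation}
for some fixed $C$ and $\alpha>1$. The soliton \emph{persists} if, for some $\ell$, it is approached by solutions that have periods $P^\epsilon\to\ell P$. No rate of convergence and no smooth dependence on $\epsilon$ are assumed. The velocity and frequency of the breather may depend on $\epsilon$.

\begin{theorem}\label{thm2}
Let $D=u+\frac23u^3+O(u^5)$ be real analytic near zero, and let $0<m<\sin(\pi/8)$. Then $U_m$ persists if and only if $D=D_*$.

More precisely, suppose that $D-D_*=\delta u^k+O(u^{k+1})$ with $\delta\ne0$, so that $k\ge5$. Let $U^\epsilon$ approach $U_m$, and let $P^\epsilon\to\ell P$. Then
\[
V(X,T)=U^\epsilon(X+P_1^\epsilon,T+P_2^\epsilon)-U^\epsilon(X,T)
\]
satisfies
\begin{equation}\label{lower}
\liminf_{\epsilon\to0}\ \epsilon^{3-k}\int_\R\bigl(|V|+|V_X|+|V_T|\bigr)\Big|_{T=0}\,dX>0 .
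\end{equation}
For the Kerr medium, $k=5$ and $\delta=-3/5$.
\end{theorem}

We prove the theorem in the following three subsections.

\subsection{Propagation of exact breathers}

For $\zeta\ne0$ we use the Lax pair of the sine-Gordon equation in the form
\begin{equation}\label{lax}
\partial_Yp_\pm=\frac\zeta2e^{\pm iz}p_\mp,\qquad
\partial_\tau p_\pm=\frac1{2\zeta}p_\mp\pm\frac i2z_\tau p_\pm .
\end{equation}
Define $K$ and $L$ by $mK\pm nL=\zeta^{\pm1}$. Then $\zeta Y+\tau/\zeta=K\varphi+L\psi$ and $L^2+1=\mu^2(K^2-1)$. For the soliton, \eqref{lax} has the solution
\begin{equation}\label{jost}
p_\pm=e^{(K\varphi+L\psi)/2}\,\frac{g_\pm}{f_\pm},\qquad
g_\pm=K\cosh\varphi-\sinh\varphi\pm i(\cos\psi-L\sin\psi).
\end{equation}
Indeed, the equations for $p_+$ reduce to
\begin{align*}
f_+\partial_Yg_+-g_+\partial_Yf_+&=\tfrac\zeta2(g_-f_--g_+f_+),\\
f_-\partial_\tau g_+-g_+\partial_\tau f_-&=\tfrac1{2\zeta}(g_-f_+-g_+f_-).
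\end{align*}
Both sides of the first equation equal
\[
i\zeta(\mu\sin\psi\sinh\varphi-\cos\psi\cosh\varphi)-in^{-1}\sin\psi\cosh\varphi .
\]
Both sides of the second equal
\[
-i\zeta^{-1}(\mu\sin\psi\sinh\varphi+\cos\psi\cosh\varphi)+in^{-1}\sin\psi\cosh\varphi .
\]
The equations for $p_-$ follow on replacing $i$ by $-i$ at fixed $\zeta$.

In the rest of this subsection we take $\zeta=\epsilon$, so that
\[
K=\frac{1+\epsilon^2}{2m\epsilon},\qquad L=-\frac{1-\epsilon^2}{2n\epsilon}.
\]
We write $\hat p_\pm$ for \eqref{jost} at $\zeta=-\epsilon$. By \eqref{lax}, the relations $e^{iZ_-}=p_-/p_+$ and $e^{iZ_+}=\hat p_-/\hat p_+$ define solutions of \eqref{BT}, namely
\[
Z_\pm=-\frac z2\pm2\arctan\frac{\cos\psi\pm L\sin\psi}{K\cosh\varphi\pm\sinh\varphi}.
\]
They are uniformly $O(\epsilon)$, so for small $\epsilon$ they are the solutions used in Theorem \ref{thm1}.

The forms \eqref{map} are integrated by
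\[
x=\frac12\ln\frac{p_+p_-}{\hat p_+\hat p_-},\qquad
t=-2\,\frac{\dot p_+\hat p_-+\dot p_-\hat p_+}{p_+\hat p_-+p_-\hat p_+},
\]
where the dot denotes $\zeta\partial_\zeta$. The second expression is of the type of Sym's formula \cite{RS}, and its denominator is constant. Both formulas follow by differentiating with \eqref{lax}, since $p_\pm$ and $\hat p_\pm$ are real multiples of $e^{\mp iZ_-/2}$ and $e^{\mp iZ_+/2}$, respectively. Inserting \eqref{jost} and dropping a constant in $t$, we obtain
\begin{equation}\label{breather}
\begin{aligned}
\frac{u}{\sqrt{1-u^2}}&=\frac{2(K\cos\psi\cosh\varphi-L\sin\psi\sinh\varphi)}{(K^2-1)\Delta},\\
x&=\frac\tau\epsilon+\epsilon Y+\frac12\ln
\frac{(K\cosh\varphi-\sinh\varphi)^2+(\cos\psi-L\sin\psi)^2}
{(K\cosh\varphi+\sinh\varphi)^2+(\cos\psi+L\sin\psi)^2},\\
t&=\frac\tau\epsilon-\epsilon Y-\frac{\mu^{-1}L\sinh2\varphi+\mu K\sin2\psi}{(K^2-1)\Delta}.
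\end{aligned}
\end{equation}
This is an exact breather of the full wave equation with $D=D_*$.

Shifting $(Y,\tau)$ by $P$ leaves $u$ unchanged and shifts the coordinates \eqref{scaling} by $P$. As $\epsilon\to0$, the functions $u/\epsilon$, $(x-t)/2\epsilon$ and $\epsilon(x+t)/2$ differ from the functions $U_m$, $X$ and $T$ of \eqref{soliton} by $O(\epsilon^2)$, uniformly with all derivatives in $(Y,\tau)$. Moreover, $u/\epsilon$ and its derivatives are $O(e^{-|\varphi|})$. The limiting change of coordinates has the Jacobian $\cos z\ge\cos(4\arctan\mu)>0$, so these properties carry over to the variables $(X,T)$. Hence $U_m$ persists when $D=D_*$.

\subsection{Radiation in other media}

We now prove \eqref{lower}. For any $C^2$ function $u$ with $|u|<1$, put $c=\sqrt{1-u^2}$ and $\lambda_\pm=\frac12(\epsilon/\zeta\pm\zeta/\epsilon)$, and define
\begin{align*}
\omega_1&=\lambda_+c^{-1}dx+\lambda_-c\,dt,\\
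\omega_2&=\lambda_+c^{-2}du+\lambda_-\bigl(c^{-4}u_t\,dx+u_x\,dt\bigr),\\
\omega_3&=c^{-1}u\,dx .
\end{align*}
Using $\lambda_+^2-\lambda_-^2=1$, we find
\[
d\omega_1=\omega_2\wedge\omega_3,\qquad d\omega_3=\omega_2\wedge\omega_1,\qquad
d\omega_2=\omega_3\wedge\omega_1+\lambda_-\mathcal E\,dx\wedge dt,
\]
where $\mathcal E=u_{xx}-u-D_*(u)_{tt}$.

Pass to the variables \eqref{scaling}, in which $dx\wedge dt=2\,dX\wedge dT$, and write
\[
A\,dX+B\,dT=\frac12\begin{pmatrix}\omega_1&\omega_2-\omega_3\\ \omega_2+\omega_3&-\omega_1\end{pmatrix}.
\]
With the Pauli matrices $\sigma_1$ and $\sigma_3$, the three relations become
\[
F:=B_X-A_T-[A,B]=\lambda_-\mathcal E\,\sigma_1 .
\]
Substituting $dx=\epsilon^{-1}dT+\epsilon\,dX$ and $dt=\epsilon^{-1}dT-\epsilon\,dX$ shows that $A$ and $B$ are smooth functions of $(\epsilon,\zeta,U,U_X,U_T)$, including at $\epsilon=0$. At $\epsilon=0$,
\[
\omega_1=\zeta\bigl(dX+\tfrac12U^2dT\bigr)+\zeta^{-1}dT,\quad
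\omega_2=\zeta U_X\bigl(dX+\tfrac12U^2dT\bigr),\quad \omega_3=U\,dT .
\]
In this limit the system $\Phi_X=A\Phi$, $\Phi_T=B\Phi$ is \eqref{lax} for $p_\pm=\Phi_1\pm i\Phi_2$. For every $\epsilon$, the zero field gives $A=\zeta\sigma_3/2$ and $B=\sigma_3/(2\zeta)$.

We take $\zeta$ imaginary, so that $A$ and $B$ are skew-Hermitian and traceless. Let
\[
E(X,T)=\exp\bigl(\tfrac12\sigma_3(\zeta X+T/\zeta)\bigr).
\]
By \eqref{decay}, the equation $\Phi_X=A\Phi$ with the field $U^\epsilon$ has Jost solutions $\Phi^\pm\in SU(2)$ with $E^{-1}\Phi^\pm\to I$ as $X\to\pm\infty$. The scattering matrix is $S(T)=(\Phi^+)^{-1}\Phi^-$.

Let $R(X,X')$ be the propagator of $\Phi_X=A\Phi$ at fixed $T$. Duhamel's formula and $A_T=B_X-[A,B]-F$ give
\[
\partial_TR(\xi,-\xi)=B(\xi)R(\xi,-\xi)-R(\xi,-\xi)B(-\xi)-\int_{-\xi}^{\xi}R(\xi,X)F(X)R(X,-\xi)\,dX .
\]
We apply this to $E(\xi,T)^{-1}R(\xi,-\xi)E(-\xi,T)$, integrate in $T$, and let $\xi\to\infty$. Since $B(\pm\xi)\to\sigma_3/(2\zeta)$ uniformly in $T$, the boundary terms cancel against the derivatives of $E$. We obtain the exact identity
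\begin{equation}\label{identity}
S(P_2^\epsilon)-S(0)=-\int_0^{P_2^\epsilon}\!\!\int_\R(\Phi^+)^{-1}F\,\Phi^-\,dX\,dT .
\end{equation}
Here $\mathcal E=(D(u)-D_*(u))_{tt}$. Therefore $\epsilon^{3-k}F$ is bounded by $C(1+|X|)^{-\alpha}$, and
\begin{equation}\label{Flimit}
\epsilon^{3-k}F\longrightarrow-\tfrac18\zeta\delta\,(U_m^k)_{XX}\,\sigma_1
\end{equation}
pointwise as $\epsilon\to0$.

Next we tune $\zeta$ to a harmonic of the breather. For an integer $j\ge2$ let
\[
\kappa=\frac{\sqrt{n^2j^2-1}}{m},\qquad \zeta_j=i(m\kappa+nj).
\]
At $\zeta=\zeta_j$ we have $K=i\kappa$, $L=ij$ and $\zeta P_1+P_2/\zeta=-2\pi ij$. The last expression has a nonzero $\zeta$-derivative, because $|\zeta_j|>1$. By the implicit function theorem, there are imaginary numbers $\zeta^\epsilon\to\zeta_j$ with
\[
\zeta^\epsilon P_1^\epsilon+P_2^\epsilon/\zeta^\epsilon=-2\pi ij\ell .
\]
We use $\zeta=\zeta^\epsilon$, for which $E(P^\epsilon)=\pm I$.

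The scattering matrix of the translated field $U^\epsilon+V$ at $T=0$ is then
\[
E(P^\epsilon)S(P_2^\epsilon)E(P^\epsilon)^{-1}=S(P_2^\epsilon).
\]
By Duhamel's formula and unitarity, two scattering matrices differ by at most the $L^1$ distance of the corresponding matrices $A$. Thus
\begin{equation}\label{lip}
\|S(P_2^\epsilon)-S(0)\|\le C\int_\R\bigl(|V|+|V_X|+|V_T|\bigr)\Big|_{T=0}\,dX .
\end{equation}

It remains to pass to the limit in \eqref{identity}. By \eqref{decay} and the Volterra equations for the Jost solutions, $\Phi^\pm$ converge pointwise to the Jost solutions of $U_m$ at $\zeta_j$.

Let $(\Phi_1,\Phi_2)$ be the vector solution given by \eqref{jost}. As $X\to\pm\infty$ we have $Y-X\to\pm4m$, and this vector is asymptotic to $(K\mp1)e^{\pm2m\zeta}$ times the first column of $E$. Hence it is a nonzero constant multiple of the first column of each limiting Jost solution. The $(2,1)$ entry of $(\Phi^+)^{-1}\sigma_1\Phi^-$ therefore tends to a nonzero constant multiple of $\Phi_1^2-\Phi_2^2$. The $X$-equation gives
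\[
\partial_X(\Phi_1^2-\Phi_2^2)=\zeta w,\qquad
w:=p_+p_-=e^{i\kappa\varphi+ij\psi}\,\frac{g_+g_-}{f_+f_-}.
\]

We integrate by parts in $X$ and use $(U_m^k)_X\,dX=kU_m^{k-1}\sin z\,dY$ at fixed $T$. The strip $0\le\tau\le\ell\pi/n$ covers the cylinder $\R\times(\R/2\pi\mathbb Z)$ of the variables $(\varphi,\psi)$ exactly $\ell$ times. By \eqref{identity}, \eqref{Flimit} and dominated convergence,
\[
\epsilon^{3-k}\bigl(S_{21}(P_2^\epsilon)-S_{21}(0)\bigr)
\]
tends to a nonzero multiple of
\[
\mathcal M_j=\int_{-\pi}^{\pi}\!\int_\R U_m^{k-1}\sin z\;w\;d\varphi\,d\psi .
\]
In view of \eqref{lip}, the bound \eqref{lower} follows once we find one $j$ with $\mathcal M_j\ne0$.

\subsection{Evaluation of the resonance integral}

\begin{lemma}\label{lem}
Fix $m$ and $k\ge5$. Then $\mathcal M_j\ne0$ for all sufficiently large $j$ with the same parity as $k$.
\end{lemma}

\begin{proof}
\emph{Reduction to a residue.} The inner integral is periodic and holomorphic in $\psi$ in a strip around the real axis, whose width does not depend on $j$. For large $j$ we may therefore move the $\psi$-contour to $\operatorname{Im}\psi=\eta$, where $\eta=\kappa^{-1/3}$.

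Under $\varphi\to\varphi+i\pi$ the integrand is multiplied by $(-1)^ke^{-\pi\kappa}$. Its poles in $0<\operatorname{Im}\varphi<\pi$ are
\[
\varphi=\frac{i\pi}2\pm r(\psi),\qquad r(\psi)=\operatorname{arsinh}(\mu\sin\psi).
\]
The shift $\psi\to\psi+\pi$ exchanges the two poles. It preserves the integrand because $j+k$ is even. Hence
\begin{equation}\label{res}
\mathcal M_j=\frac{4\pi i}{1-(-1)^ke^{-\pi\kappa}}
\int_{-\pi+i\eta}^{\pi+i\eta}\Res_{\varphi=i\pi/2-r(\psi)}\bigl(U_m^{k-1}\sin z\;w\bigr)\,d\psi .
\end{equation}
Write $\varphi=i\pi/2+\rho$ and
\[
h_\pm=\sinh\rho\pm\mu\sin\psi,\qquad e_\pm=\cosh\rho\pm\cos\psi,\qquad d_j=j-\mu\kappa=O(1/j).
\]
Then $f_\pm=ih_\pm$, and
\begin{gather*}
U_m=2im\Bigl(\frac{e_-}{h_+}-\frac{e_+}{h_-}\Bigr),\qquad
\sin z=\frac1{2i}\Bigl(\frac{h_-^2}{h_+^2}-\frac{h_+^2}{h_-^2}\Bigr),\\
w=-\kappa^2e^{-\pi\kappa/2}e^{i\kappa\rho+ij\psi}
\Bigl(1-\frac{e_+-id_j\sin\psi}{i\kappa h_+}\Bigr)
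\Bigl(1-\frac{e_-+id_j\sin\psi}{i\kappa h_-}\Bigr).
\end{gather*}

\emph{The limit $j\to\infty$.} We put $\psi=\eta q$ with $\operatorname{Im}q=1$, and compute the residue on the circle $\rho=-r(\psi)-i\eta^3s$, $|s|=1$. This circle does not enclose the other pole, because $|\sin\psi|\ge\eta$. With positive constants independent of $j$, $q$ and $s$, we have
\[
C^{-1}\eta^3\le|h_+|\le C\eta^3,\quad C^{-1}\eta\le|h_-|\le C\eta|q|,\quad
|e_-|\le C\eta^2|q|^2,\quad |e_+|\le C .
\]
Thus $|\eta U_m|$ and $|\eta^4\sin z|$ are at most $C|q|^2$, and the two brackets in $w$ are bounded.

The exponent in $w$ is
\[
i\kappa\rho+ij\psi=s+i\kappa\bigl(\mu\psi-r(\psi)\bigr)+id_j\psi .
\]
For real $v$ with $|v|\le\pi$,
\[
\mu-r'(v)=\mu\Bigl(1-\frac{\cos v}{\sqrt{1+\mu^2\sin^2v}}\Bigr)\ge C^{-1}v^2 .
\]
Since $r$ is real on the real axis, Taylor's formula gives
\[
\operatorname{Im}\bigl(\mu\psi-r(\psi)\bigr)\ge C^{-1}\eta v^2-C\eta^3\qquad\text{at }\psi=v+i\eta .
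\]
Therefore $|e^{i\kappa\rho+ij\psi}|\le C\exp\bigl(-(\operatorname{Re}q)^2/C\bigr)$. This provides an integrable majorant for the rescaled integrand.

Near zero, $\mu\psi-r(\psi)=\beta\psi^3+O(\psi^5)$ with $\beta=\mu(1+\mu^2)/6$. For fixed $q$ and $s$ we obtain
\begin{gather*}
\eta U_m\to\frac{2in}{q}\Bigl(1+\frac{3i\beta q^3}{s}\Bigr),\qquad
\eta^4\sin z\to\frac{2i\mu^2q^2}{s^2},\\
\kappa^{-2}e^{\pi\kappa/2}w\to-\Bigl(1-\frac2s\Bigr)e^{s+i\beta q^3}.
\end{gather*}
By dominated convergence in \eqref{res}, the quantity $\kappa^{-(k+5)/3}e^{\pi\kappa/2}\mathcal M_j$ tends to a nonzero multiple of
\[
\mathcal I=\int_{\R+i}q^{3-k}e^{i\beta q^3}
\Res_{s=0}\Bigl[\Bigl(1+\frac{3i\beta q^3}{s}\Bigr)^{k-1}\Bigl(\frac1{s^2}-\frac2{s^3}\Bigr)e^s\Bigr]\,dq .
\]

\emph{Computation of $\mathcal I$.} Since $\frac1{(l+1)!}-\frac2{(l+2)!}=\frac{l}{(l+2)!}$, the residue equals
\[
\sum_{l=1}^{k-1}\binom{k-1}{l}\frac{l}{(l+2)!}\,(3i\beta q^3)^l .
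\]
Let $I_p=\int_{\R+i}q^pe^{i\beta q^3}dq$. Integration by parts gives $3i\beta I_{p+3}=-(p+1)I_p$. Consequently
\begin{align*}
\mathcal I&=I_{3-k}\sum_{l=1}^{k-1}\binom{k-1}{l}\frac{l}{(l+2)!}\prod_{\nu=0}^{l-1}(k-4-3\nu)\\
&=(k-1)(k-4)\,I_{3-k}\sum_{l=0}^{k-2}\binom{k-2}{l}\frac1{(l+3)!}\prod_{\nu=0}^{l-1}(k-7-3\nu).
\end{align*}
To evaluate $I_{3-k}$, we turn the ends of the contour onto the rays $\arg q=5\pi/6$ and $\arg q=\pi/6$, and take $i\beta q^3$ as a new variable. This gives Hankel's integral, so $I_{3-k}$ is a nonzero multiple of $1/\Gamma\bigl((k-1)/3\bigr)$. In particular, $I_{3-k}\ne0$.

For the remaining sum, consider
\[
y(v)=\sum_{l\ge0}y_lv^l=(1-v)^{-4}\Bigl(1+\frac{3v}{1-v}\Bigr)^{(k-7)/3}.
\]
We expand the second factor by the binomial series. The coefficient of $v^{k-2}$ in $v^l(1-v)^{-l-4}$ is $\binom{k+1}{l+3}$. Hence the sum equals $\frac{(k-2)!}{(k+1)!}\,y_{k-2}$, and
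\[
\mathcal I=\frac{k-4}{k(k+1)}\;y_{k-2}\,I_{3-k}.
\]
The function $y$ satisfies $(1-v)(1+2v)y'=(k-3+8v)y$. Therefore
\[
(l+1)y_{l+1}=(k-3-l)\,y_l+2(l+3)\,y_{l-1},\qquad y_0=1,\quad y_{-1}=0 .
\]
We have $y_1=k-3>0$, and both coefficients on the right are nonnegative for $l\le k-3$. By induction, $y_{k-2}>0$. Thus $\mathcal I\ne0$ for all $k\ge5$.
\end{proof}

This completes the proof of Theorem \ref{thm2}. For the Kerr medium the recurrence gives $y_3=20/3$, so $\mathcal I=\frac29I_{-2}$. As a check, the same formulas with $k=3$ give $y_1=0$ and $\mathcal I=0$. This must be so, since a change of the cubic coefficient only rescales the SPE.

\section{Conclusion}

For the refractive index \eqref{special}, the higher-order corrections to the SPE are the asymptotic expansion of an exact transformation. It takes bounded SPE solutions with bounded slope to global solutions of the wave equation, and takes the solitons to the explicit breathers \eqref{breather}.

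For the Kerr medium, the linear correction that dominates in \cite{KCS,Kurt} is an effect of the coordinates. What remains of the HSPE after a near-identity transformation is the quintic term in \eqref{normal}. Although this term is small, it prevents every nonsingular one-soliton from persisting. Any localized solutions that approach such a soliton miss periodicity by at least a constant times $\epsilon^2$.

We have not proved an error bound for \eqref{normal} in the Kerr medium, and Theorem \ref{thm2} does not exclude breathers far from the soliton family. These questions, and the lifetime of the radiating pulses, are not settled here.

\end{document}
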